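\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nnn}{{\cal N}}
\newcommand{\s}{\varsigma}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal High Energy Bounds on Soft $\nnn=4$ SYM Amplitudes\\
from Analyticity and Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound total cross sections in $\nnn=4$ SYM theory without using the eikonal
approximation. For colorless dipoles, Giordano and Peschanski combined unitarity
with the weak-field AdS/CFT amplitude and found $1/7\le\al\le11/7$ for the Pomeron
intercept. Using also analyticity and polynomial boundedness in energy at fixed
impact parameter, we obtain $6/7\le\al\le4/3$, and we bound the coefficient of the
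$s^{1/3}$ growth of the energy-averaged cross section. Both ends of the interval
and the coefficient are optimal for these inputs. We then replace the dipoles by
pairs of local operators. In that case the required properties of the amplitude
follow from the operator product expansion, and no gravity dual is needed. The
cross section is $O(s^{1/3})$ at finite $N$ and finite coupling, even without
averaging. Its averaged coefficient is bounded in terms of the central charge, and
$2-4/\tau_*\le\al\le4/3$, where $\tau_*\le4$ is the first twist above that of the
stress tensor.
\end{abstract}

\section{Introduction}

The Froissart bound \cite{Froissart} rests on two facts: unitarity limits the
amplitude at each impact parameter, and a mass gap limits the range of the
interaction. A conformal gauge theory has no mass gap. Its forces decay as powers
of the distance, and its total cross sections may grow as a power of the energy,
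$\sigma\sim s^{\al-1}$. The counterpart of the Froissart problem is to find the
largest allowed ``Pomeron intercept'' $\al$.

For $\nnn=4$ supersymmetric Yang--Mills (SYM) theory at strong coupling, two kinds
of answer are available. The eikonal resummation of graviton exchange in $AdS_5$
\cite{CCP,BST1} gives $\al=4/3$ \cite{BST2,LP}. It is an approximation, whose
accuracy for $s\to\infty$ at a fixed number of colors $N$ is not established.
Giordano and Peschanski \cite{GP,G} instead trusted supergravity only in the
\emph{tail} of the impact-parameter distribution, $b\gg s^{2/7}$, where the bulk
field is weak. Applying unitarity to the remaining \emph{core}, they found for
dipole--dipole scattering
\begin{equation}\label{old}
\frac17\le\al\le\frac{11}7 .
\end{equation}
They could lower the upper bound to $4/3$ only by assuming the eikonal formula in
a region where their weak-field condition fails.

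We show that this assumption can be dropped. The derivation of \eqref{old} treats
each energy separately. However, an impact parameter that lies in the core at one
energy lies in the tail at lower energies, and the two regimes are described by
one bounded analytic function. Such a function cannot move away from free
propagation faster than linearly in $s$. This principle is familiar from the
causality and chaos bounds of \cite{CEMZ,MSS}. Applied here, it limits the radius
of the strongly interacting region to $b\sim s^{1/6}$, whatever the dynamics of
the strong field.

The analysis has three parts.
\begin{itemize}
\item An inequality for bounded analytic functions transfers the information on
the tail to all higher energies. After integration over the impact parameter it
gives an $s^{1/3}$ bound with an explicit coefficient.
\item For dipoles we take unitarity, analyticity and the supergravity tail as
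inputs. We replace \eqref{old} by $6/7\le\al\le4/3$, and show by explicit examples
that these inputs allow no further improvement.
\item For probes made of local operators we \emph{derive} the corresponding inputs
from the convergent operator product expansion (OPE). The resulting bounds involve
no expansion in $1/N$ or in the coupling.
\end{itemize}

Section \ref{setup} defines the dipole amplitude and lists what is assumed about
it. The general inequality is proved in section \ref{master} and applied to dipoles
in section \ref{dipoles}. Section \ref{local} treats local probes. Section
\ref{concl} collects the results and compares them with earlier work. Throughout,
$C$ denotes a positive constant that may change from line to line. It may depend
on $N$, on the coupling and on the probes, but not on the energy or on the impact
parameter.

\section{Dipole amplitudes at fixed impact parameter}\label{setup}

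\subsection{Cross section and intercept}

Two dipoles of transverse sizes $\vec R_1,\vec R_2$, relative rapidity $\chi$ and
impact parameter $\vec b$ are described by the normalized Wilson loop correlator
$\langle{\cal W}_1{\cal W}_2\rangle/\langle{\cal W}_1\rangle\langle{\cal W}_2\rangle$.
It is computed at Euclidean angle $\theta$ and continued to $\theta=-i\chi$
\cite{JP,GM}. We use the variables
\begin{equation}
\s=\cosh\chi\simeq\frac{s}{2m_1m_2},\qquad \rho=\frac{b^2}{R_1R_2},
\end{equation}
where $m_{1,2}$ are the masses of the colliding states. Let $S(\s,\rho)$ be the
correlator averaged over the direction of $\vec b$ and over
$\vec R_2\to-\vec R_2$. The second average selects the crossing-even part. The
optical theorem gives
\begin{equation}\label{sigma}
\sigma(\s)=2\pi R_1R_2\int_0^\infty d\rho\,\bigl[1-\Re S(\s,\rho)\bigr].
\end{equation}
The cross section for either sign of $\vec R_2$ is at most $2\sigma$.

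We define the intercept as the abscissa of convergence of the Mellin transform,
\begin{equation}\label{alpha}
\al=\inf\Bigl\{J:\ \int^\infty d\s\,\s^{-J}\sigma(\s)<\infty\Bigr\}.
\end{equation}
If $\log\sigma/\log\s$ has a limit, as supposed in \cite{GP}, that limit is
$\al-1$. As is customary for the Froissart bound \cite{Yndurain}, we also use an
energy average,
\begin{equation}\label{average}
\bar\sigma(y)=\frac{\sqrt3}{2}\int_2^\infty d\s\,P_y(\s)\,\sigma(\s),\qquad
P_y(\s)=\frac2\pi\,\frac{y}{\s^2+y^2}.
\end{equation}
Since $\int_0^\infty d\s\,P_y\,\s^\gamma=y^\gamma/\cos(\pi\gamma/2)$ for
$|\gamma|<1$, a cross section $\sigma\simeq A\s^{1/3}$ has
$\bar\sigma\simeq Ay^{1/3}$. For $|\gamma|<1$ and large $y$ we have
\begin{equation}\label{transfer}
\bar\sigma\le Cy^\gamma\ \Rightarrow\ \al\le1+\gamma,\qquad\quad
\bar\sigma\ge y^\gamma/C\ \Rightarrow\ \al\ge1+\gamma .
\end{equation}
The first implication follows from $\int_y^{2y}d\s\,\sigma\le Cy\,\bar\sigma(y)$
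by summing over $y=2^k$. The second follows from $P_y(\s)\le y^{J-1}\s^{-J}$,
valid for $0\le J\le2$.

\subsection{Unitarity, analyticity and the weak-field tail}

We assume two general properties of the exact correlator.
\begin{itemize}
\item[(U)] $|S(\s,\rho)|\le1$ for real $\s\ge2$.
\item[(A)] For $\rho$ larger than some $\rho_0\ge2$, $S$ is analytic in
$\Omega_\rho=\{\Im\s>0,\ |\s|>\rho\}$, continuous up to the boundary, and
polynomially bounded in $\s$. It satisfies $S(-\s^*,\rho)=S(\s,\rho)^*$.
\end{itemize}
The upper half of the $\s$ plane is the image of the half-strip $\Re\chi>0$,
$0<\Im\chi<\pi$. Analyticity there underlies the Euclidean to Minkowskian
continuation and the crossing relations of \cite{GM}, both of which are used in
\cite{GP}. Polynomial boundedness at fixed $b$ is a standard assumption, but it is
not needed for \eqref{old}. We allow the polynomial to depend arbitrarily on
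$\rho$.

The dynamical input is the large-$b$ supergravity result \cite{JP,GP}. Before
averaging, the correlator is $e^{i\delta}$ with
\begin{equation}\label{sugra}
\delta=\frac1{\sqrt{\s^2-1}}\left[\frac{\ka_S}{\rho}+\frac{\ka_B\,\s}{\rho^2}
+\frac{\ka_D+\ka_G\,\s^2}{\rho^3}\right].
\end{equation}
The four real coefficients belong to the Kaluza--Klein scalar, the antisymmetric
tensor, the dilaton and the graviton, and $\ka_G>0$. The leading graviton term is
independent of the orientation of the dipoles. Of the other terms we need only the
order of magnitude. At fixed $R_1/R_2$, the weak-field condition of \cite{GP} reads
$|\s|^2\ll\rho^{7/2}$. We use \eqref{sugra} within this region, including the
complex angles that lie between the Euclidean and the physical ones. We retain only
two of its consequences.
\begin{itemize}
\item[(T1)] For $\rho\ge\rho_0$, one has $|S-1|\le C\rho^{-2}$ if
$\rho\le|\s|\le2\rho$, $\Im\s\ge0$, and $1-\Re S\le C\rho^{-2}$ if
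$2\le\s\le\rho$.
\item[(T2)] For each $p<7/4$, one has
$1-S(iy,\rho)=\ka\,y\rho^{-3}\,[1+o(1)]$ as $\rho\to\infty$ and $y/\rho\to\infty$
with $y\le\rho^p$.
\end{itemize}
Indeed, every term of \eqref{sugra} is $O(\rho^{-2})$ at $|\s|\sim\rho$. Below this
scale $\delta$ is real and $O(\rho^{-1})$ on the real axis, and above it the
graviton dominates. The constant $\ka>0$ equals $\ka_G$ in the supergravity
approximation. Note that we make no use of the exponentiation of $\delta$ beyond
these estimates.

\section{From the tail to the core}\label{master}

In this section $S$ is any function that satisfies (A) and, for $\rho\ge\rho_0$,
the following conditions:
\begin{itemize}
\item[(a)] $|S|\le1+\eps$ on the boundary of $\Omega_\rho$, where
$\eps=C\rho^{-2}$;
\item[(b)] $1-S(2i\rho,\rho)\le C\rho^{-2}$;
\item[(c)] $1-S(iy_0,\rho)\le[\ka+o(1)]\,y_0\rho^{-3}$ as $\rho\to\infty$, for some
$y_0(\rho)\le\rho^2$ with $y_0/\rho\to\infty$.
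\end{itemize}
By (A), $S$ is real on the imaginary axis. For dipoles, (a) and (b) follow from
(U) and (T1), and (c) follows from (T2) with $y_0=\rho^{3/2}$. The slack $\eps$
will also be needed in section \ref{local}.

\subsection{A bound on the absorptive part}

The map $u=\s+\rho^2/\s$ sends $\Omega_\rho$ onto the upper half-plane, and the
point $\s=iy$ to $u=iv$ with $v=y-\rho^2/y$. By the Phragm\'en--Lindel\"of theorem,
$|S|\le1+\eps$ throughout $\Omega_\rho$. Hence
\begin{equation}
\eta(\s,\rho)=1+\eps-\Re S(\s,\rho)
\end{equation}
is harmonic, with $0\le\eta\le2+2\eps$. We write its Poisson representation in the
$u$ plane and return to the variable $\s$. Using
$u^2+v^2=(\s^2+y^2)(1+\rho^4/\s^2y^2)$, we find for $y>\rho$
\begin{equation}\label{poisson}
\eta(iy,\rho)=\int_\rho^\infty d\s\,P_y(\s)\,m\,\eta(\s,\rho)+\eta_{\rm arc},
\qquad m=\frac{(1-\rho^2/\s^2)(1-\rho^2/y^2)}{1+\rho^4/(\s^2y^2)} .
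\end{equation}
Here $\eta_{\rm arc}\ge0$ is the integral of $\eta$ over the semicircle
$|\s|=\rho$ against a positive measure of mass less than one. Moreover
\begin{equation}\label{mbound}
0\le1-m\le\frac{\rho^2}{\s^2}+\frac{2\rho^2}{y^2}.
\end{equation}
For $y=2\rho$ and $\s\ge2\rho$ we have $m\ge9/17$ and $P_y\ge2\rho/(\pi\s^2)$.
Condition (b) then gives
\begin{equation}\label{moment}
\int_{2\rho}^\infty\frac{d\s}{\s^2}\,\eta(\s,\rho)
\le\frac\pi\rho\,\eta(2i\rho,\rho)\le\frac C{\rho^3}.
\end{equation}
The right-hand side is computed at weak field, while the left-hand side extends to
infinite energy. Since $P_y\le y/\s^2$ and $\eta$ is bounded, we obtain for all
$y>0$
\begin{equation}\label{dominant}
I(y,\rho)\equiv\int_{2\rho}^\infty d\s\,P_y(\s)\,\eta(\s,\rho)
\le C\min\Bigl(1,\frac y{\rho^3}\Bigr).
\end{equation}

\subsection{The edge of the core}

The bound \eqref{dominant} fixes the exponent. For the coefficient we need a
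sharper estimate at $\rho\sim y^{1/3}$, which is a form of Julia's lemma. Put
\begin{equation}
f=\frac S{1+\eps},\qquad \psi=\frac{1-f}{1+f}.
\end{equation}
For large $\rho$, condition (c) excludes $f\equiv-1$, so $\psi$ is analytic in
$\Omega_\rho$ with $\Re\psi\ge0$. It is real on the imaginary axis, where the
Herglotz representation in the $u$ plane reads
\begin{equation}
\frac{\psi}{v}=\beta+\int\frac{d\nu(u')}{u'^2+v^2},\qquad\beta\ge0,\quad d\nu\ge0 .
\end{equation}
Thus $\psi/v$ does not increase with $y$. At $y=y_0$ we have $v=y_0[1+o(1)]$,
$\eps=o(y_0/\rho^3)$ and $y_0/\rho^3\to0$. Condition (c) therefore implies
\begin{equation}\label{julia}
\psi(iy)\le[\ka+o(1)]\,\frac y{2\rho^3}\qquad\text{for all }y\ge y_0,
\end{equation}
where $o(1)$ depends only on $\rho$. On the imaginary axis
$\eta=2(1+\eps)\psi/(1+\psi)$, which increases with $\psi$. Also, \eqref{poisson}
and \eqref{mbound} give $I(y,\rho)\le\eta(iy,\rho)+C\rho/y$.

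Now set $\rho=ty^{1/3}$ and let $y\to\infty$ at fixed $t>0$. Eventually
$y\ge\rho^2\ge y_0$, so \eqref{julia} applies and
\begin{equation}\label{profile}
\limsup_{y\to\infty}I(y,ty^{1/3})\le\frac{2\ka}{2t^3+\ka}.
\end{equation}

\subsection{Integration over the impact parameter}

Define
\begin{equation}\label{Sigma}
\Sigma(\s)=2\pi R_1R_2\int_{\rho_0}^{\s/2}d\rho\;\eta(\s,\rho),
\end{equation}
with $\Sigma=0$ for $\s<2\rho_0$. Its average \eqref{average} is
$\bar\Sigma(y)=\sqrt3\,\pi R_1R_2\int_{\rho_0}^\infty d\rho\,I(y,\rho)$. In the
variable $t$, the bound \eqref{dominant} provides the integrable majorant
$C\min(1,t^{-3})$. Fatou's lemma then allows us to insert \eqref{profile} under the
integral. With $\int_0^\infty dt/(1+t^3)=2\pi/(3\sqrt3)$ we arrive at
\begin{equation}\label{main}
\bar\Sigma(y)\le[1+o(1)]\,\frac{4\pi^2}3\,R_1R_2\Bigl(\frac{\ka y}2\Bigr)^{1/3}.
\end{equation}
Without condition (c), the bound \eqref{dominant} alone gives
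$\bar\Sigma\le Cy^{1/3}$.

\section{The dipole total cross section}\label{dipoles}

\subsection{Upper and lower bounds}

We split the integral \eqref{sigma} into three ranges. The range $\rho<\rho_0$
contributes at most $4\pi R_1R_2\rho_0$, by (U). The range $\rho>\s/2$ contributes
$O(1/\s)$, by (T1). In between, $1-\Re S\le\eta$. Hence $\sigma\le\Sigma+C$, and
\eqref{main} yields
\begin{equation}\label{dipolebound}
\boxed{\ \limsup_{y\to\infty}\frac{\bar\sigma(y)}{y^{1/3}}
\le\frac{4\pi^2}3\Bigl(\frac\ka2\Bigr)^{1/3}R_1R_2\ }
\end{equation}

Analyticity also improves the lower bound. The representation \eqref{poisson} holds
equally for the bounded harmonic function $1-\Re S$. Its arc term is
$O(\rho^{-2})$ by (T1), and it is non-negative on the real axis. Since $m\le1$,
\begin{equation}
\int_\rho^\infty d\s\,P_y(\s)\,[1-\Re S(\s,\rho)]\ge1-S(iy,\rho)-C\rho^{-2}.
\end{equation}
Fix $1<p<7/4$ and take $y^{1/p}\le\rho\le2y^{1/p}$. By (T2), the right-hand side
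exceeds $\ka y/(2\rho^3)$ for large $y$. Integrating over this range of $\rho$
gives $\bar\sigma(y)\ge y^{1-2/p}/C$. We apply \eqref{transfer} to this inequality
and to \eqref{dipolebound}, and let $p\to7/4$. The result is
\begin{equation}\label{window}
\boxed{\ \frac67\le\al\le\frac43\ }
\end{equation}

\subsection{Saturation of the bounds}

Consider the rational functions
\begin{equation}\label{model}
S_M=\frac{1+iK}{1-iK},\qquad K=\frac{\ka\,\s}{2\rho^3\,(1-\s^2/M^2)},
\end{equation}
where either $M=\infty$, or $M=\rho^\mu$ with $7/4\le\mu\le3$. The function $K$ is
odd, real on the real axis, and has positive imaginary part in the upper
half-plane. Hence $S_M$ satisfies (U) and (A). Expanding at small $K$ shows that it
also satisfies (T1) and (T2).

For $M=\infty$, we use $1-\Re S_M=2K^2/(1+K^2)$ to find
\begin{equation}
\sigma(\s)=4\pi R_1R_2\Bigl(\frac{\ka\s}2\Bigr)^{1/3}\int_0^\infty\frac{dt}{1+t^6}
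=\frac{4\pi^2}3R_1R_2\Bigl(\frac{\ka\s}2\Bigr)^{1/3}.
\end{equation}
This saturates \eqref{dipolebound}.

For $M=\rho^\mu$, the Poisson formula in the whole upper half-plane gives
\begin{equation}
\bar\sigma(y)=\sqrt3\,\pi R_1R_2\int_0^\infty d\rho\,\frac{2\psi_M}{1+\psi_M}+O(1/y),
\qquad\psi_M=\frac{\ka y}{2}\,\frac{\rho^{2\mu-3}}{\rho^{2\mu}+y^2}.
\end{equation}
For $y\ge1$ we have $\psi_M\le\ka/2$. The integral therefore lies between two
positive multiples of $\int d\rho\,\psi_M\propto y^{1-2/\mu}$, and $\al=2-2/\mu$.
As $\mu$ varies, $\al$ covers the whole interval \eqref{window}.

We add three comments.
\begin{enumerate}
\item The functions \eqref{model} are not proposed as SYM amplitudes. They show
that improving \eqref{dipolebound} or \eqref{window} requires information beyond
(U), (A), (T1) and (T2).
\item The eikonal form $S=\exp(i\ka\s/\rho^3)$ gives
$\sigma=2\pi^2R_1R_2(\ka\s)^{1/3}/\Gamma(1/3)$. By \eqref{dipolebound}, graviton
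self-interactions and inelastic channels can raise the averaged cross section above
this value by at most a factor $2^{2/3}\Gamma(1/3)/3\approx1.42$.
\item The inequality $\al\le4/3$ does not use (T2). It needs supergravity only for
$|\s|\le2\rho$, that is for $b\gtrsim s^{1/2}$, far inside the weak-field region.
It is thus insensitive to the precise location of the weak-field boundary, which
determined the value $11/7$.
\end{enumerate}

\section{Local probes at finite $N$ and finite coupling}\label{local}

\subsection{Kinematics and OPE}

Let $\phi$ be a Hermitian scalar primary of dimension $\Delta$ in the $SU(N)$
theory. We keep the two Euclidean trajectories of the dipole problem. They have
unit directions $u_1,u_2$ orthogonal to $b$, with $u_1\cdot u_2=\cos\theta=\s$. On
each of them we replace the Wilson loop by two insertions of $\phi$:
\begin{equation}
S=\frac{\langle\phi(b+R_1u_1)\,\phi(b-R_1u_1)\,\phi(-R_2u_2)\,\phi(R_2u_2)\rangle}
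{\langle\phi(b+R_1u_1)\,\phi(b-R_1u_1)\rangle\,\langle\phi(-R_2u_2)\,\phi(R_2u_2)\rangle}.
\end{equation}
After the continuation $\theta\to-i\chi$, this is the usual Regge configuration,
which describes the scattering of two wave packets of sizes $R_1$ and $R_2$
\cite{CCP,CH}. In this section we set
\begin{equation}
c=\cosh\ell=\frac{b^2+R_1^2+R_2^2}{2R_1R_2},\qquad\rho=2c,
\end{equation}
which shifts the earlier $\rho$ by a constant. The cross ratios are given by
$z\bar z=4/(c+\s)^2$ and $(1-z)(1-\bar z)=(c-\s)^2/(c+\s)^2$. The radial variables,
defined by $z=4q/(1+q)^2$ and $\bar z=4\bar q/(1+\bar q)^2$, are
$q=e^{-\ell-\chi}$ and $\bar q=e^{-\ell+\chi}$.

We use the following facts, valid in any unitary conformal theory
\cite{PRER,HR,CH}. The OPE has the form
\begin{equation}\label{ope}
S=H(q,\bar q)=\sum_{h,\bar h}p_{h\bar h}\,q^h\bar q^{\bar h},\qquad
p_{h\bar h}=p_{\bar hh}\ge0,\quad\bar h-h\in2\mathbb Z,
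\end{equation}
and converges absolutely for $|q|,|\bar q|<1$. The identity contributes
$p_{00}=1$. A primary of twist $\tau$ (dimension minus spin) contributes terms with
$h,\bar h\in\tau/2+\mathbb Z_{\ge0}$. Crossing symmetry states that the correlator
at $(z,\bar z)$ equals $[z\bar z/(1-z)(1-\bar z)]^\Delta$ times the correlator at
$(1-z,1-\bar z)$. In our variables it reads
\begin{equation}\label{crossed}
S=\Bigl(\frac2{c-\s}\Bigr)^{2\Delta}\sum_{h,\bar h}p_{h\bar h}\,t_+^{2h}\,t_-^{2\bar h},
\qquad t_\pm=\tanh\frac{\ell\pm\chi}4 .
\end{equation}
At $\chi=0$ this gives $H(r,r)\le C(1-r)^{-4\Delta}$ for $0<r<1$. Consequently, for
$|q|\le|\bar q|<1$,
\begin{equation}\label{twistbound}
\sum_{h\ge\tau/2}p_{h\bar h}\,|q|^h|\bar q|^{\bar h}
\le\Bigl|\frac q{\bar q}\Bigr|^{\tau/2}H(|\bar q|,|\bar q|)
\le C\,\Bigl|\frac q{\bar q}\Bigr|^{\tau/2}(1-|\bar q|)^{-4\Delta}.
\end{equation}

The only input specific to interacting $\nnn=4$ SYM is the standard description of
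its low-twist spectrum.
\begin{itemize}
\item[(S)] Apart from the identity, $\phi\times\phi$ contains no operator of twist
below $2$. At twist $2$ it contains only scalars and the stress tensor. All other
primaries have twist at least $\tau_*$, for some $2<\tau_*\le4$.
\end{itemize}
The terms of \eqref{ope} other than the identity thus have $h=1$ or
$h\ge\tau_*/2$. As $z\to0$, a twist-two block of spin $J$ behaves as
$z\,\bar z^{J+1}{}_2F_1(J+1,J+1;2J+2;\bar z)$ \cite{DO}. Writing out the cases
$J=0,2$, we find that the $h=1$ terms sum to $4qB(\bar q)$, where
\begin{equation}\label{B}
B(w)=2a_0\Lambda+30a_2\bigl[(3\xi^2-1)\Lambda-3\xi\bigr],\qquad
\Lambda=\log\frac{1+w}{1-w},\quad\xi=\frac{1+w^2}{2w}.
\end{equation}
Here $a_J$ are sums of squared OPE coefficients. The Ward identity makes $a_2$
proportional to $\Delta^2$ divided by the central charge \cite{DO}. A free scalar
has $a_2=1/3$, and the SYM central charge is $30(N^2-1)$ times that of a free
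scalar. Hence $a_2=\Delta^2/[90(N^2-1)]$ at any coupling.

The function $g(w)=B(w)/w$ is even. It is analytic in the plane cut along the real
half-lines $|w|\ge1$, with logarithmic singularities at $w=\pm1$. From \eqref{B},
\begin{equation}\label{gprop}
\Re g(x+i0)=\frac{B(1/x)}x\quad(x>1),\qquad
g(w)=\frac{i\ka_\phi}8\,w+O(1)\quad(w\to\infty,\ \Im w>0),
\end{equation}
where
\begin{equation}\label{kappa}
\ka_\phi=180\pi a_2=\frac{2\pi\Delta^2}{N^2-1}.
\end{equation}

\subsection{Analyticity and unitarity}

This step follows \cite{HJK,CH}. In the strip $0<\Im\chi<\pi$ we have
$0<|t_\pm|<1$, so \eqref{crossed} continues $S$ to the upper half of the $\s$
plane. By \eqref{ope}, $S$ is analytic near the interval $-c<\s<c$, where it is real
and even. It is therefore an even, real-analytic function in the plane cut along
the real half-lines $|\s|\ge c$.

The first quadrant corresponds to $\Re\chi\ge0$, $0\le\Im\chi\le\pi/2$. There
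$1-|t_\pm|^2\ge e^{-(\ell+\Re\chi)/2}/C$, and \eqref{crossed} gives
\begin{equation}\label{growth}
|S|\le C\Bigl[\frac{c\,(1+|\s|)}{|\s-c|}\Bigr]^{2\Delta}.
\end{equation}
So $S$ is bounded at infinity, and it is continuous up to the cuts except at
$\s=\pm c$. In particular (A) holds.

For real $\s>c$, the terms of \eqref{crossed} acquire the phases
$e^{-2\pi i(\bar h-\Delta)}$. The sum of their moduli is \eqref{crossed} with
$\chi$ and $\ell$ interchanged. Therefore
\begin{equation}\label{E}
|S|\le E\equiv H(e^{-\chi-\ell},e^{\ell-\chi}).
\end{equation}
Write $\s=cx$. Then $e^{\ell-\chi}\le1/x$, and \eqref{twistbound} with $\tau=2$
gives
\begin{equation}\label{Ebound}
0\le E-1\le Cc^{-2}(1-1/x)^{-4\Delta}.
\end{equation}
This replaces (U). The absorptive part, which replaces $1-\Re S$, is the double
discontinuity
\begin{equation}\label{D}
D\equiv E-\Re S=\Bigl(\frac2{\s-c}\Bigr)^{2\Delta}
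\sum_{h,\bar h}2\sin^2[\pi(\bar h-\Delta)]\,p_{h\bar h}\,t_+^{2h}|t_-|^{2\bar h}\ \ge0 .
\end{equation}
In analogy with \eqref{sigma}, we define the cross section of the two probes by
\begin{equation}\label{sigmaphi}
\sigma_\phi(\s)=2\int_{\rho\le\s}d^2b\;D=2\pi R_1R_2\int_{\rho\le\s}d\rho\;D,
\end{equation}
and its intercept $\al_\phi$ by \eqref{alpha}. The restriction $\rho\le\s$ is part
of the definition. It removes the singularity at $\rho=2\s$, where two pointlike
insertions become null separated. We shall see that the position of this cutoff is
immaterial.

\subsection{Two sum rules}

Let $c$ be large, and subtract the leading twist-two term from the correlator:
\begin{equation}
Z(w)=S(\s=cw)-1-c^{-2}g(w).
\end{equation}
We estimate $Z$ in two places, using \eqref{ope} only where it converges.

On the circle $|w|=1/2$ we have $\bar q=w[1+O(c^{-2})]$ and
$4q=(c^2w)^{-1}[1+O(c^{-2})]$. The $h=1$ terms give $c^{-2}g+O(c^{-4})$, and the
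others are bounded by \eqref{twistbound} with $\tau=\tau_*$. Hence
\begin{equation}\label{Zcircle}
Z(w)=O(c^{-\tau_*}),\qquad|w|=1/2 .
\end{equation}
On the cut $w=x>1$, the arguments of $H$ in \eqref{E} are $1/(4c^2x)$ and $1/x$, up
to factors $1+O(c^{-2})$. Their ratio is $e^{-2\ell}$. We use
$|B(r)|+|B'(r)|\le C/(1-r)$ for $0\le r<1$, together with \eqref{twistbound} and
\eqref{gprop}. This shows that $E-1$ equals $c^{-2}\Re g(x+i0)$ up to the error
below, so that
\begin{equation}\label{Zcut}
\Re Z(x+i0)=-D+O\bigl(c^{-\tau_*}(1-1/x)^{-4\Delta}\bigr),
\end{equation}
uniformly for $x>1$.

Choose an integer $n\ge4\Delta$ and put
\begin{equation}
F(w)=(-1)^n(1-w^2)^{n+1/2}Z(w),\qquad k(x)=(1-x^{-2})^{n+1/2}.
\end{equation}
The function $F$ is even and analytic in the cut plane. By \eqref{growth} it
vanishes at $w=\pm1$. The half-integer power turns a real part into a
discontinuity:
\begin{equation}\label{ImF}
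\Im F(x+i0)=-x^{2n+1}k(x)\,\Re Z(x+i0).
\end{equation}
At fixed $c$ and large $w$, \eqref{gprop} and \eqref{growth} give
$F=-\ka_\phi w^{2n+2}/(8c^2)+O(|w|^{2n+1})$.

Let $F_j$ be the coefficient of $w^j$ in the Taylor series of $F$. By
\eqref{Zcircle}, each $F_j$ is $O(c^{-\tau_*})$. Expanding the contour of its Cauchy
integral to infinity, we find for $j=2,4$
\begin{equation}
F_{2n+j}=-\frac2\pi\int_1^\infty\frac{dx}{x^j}\,k\,\Re Z-\frac{\ka_\phi}{8c^2}\,\delta_{j2}.
\end{equation}
We insert \eqref{Zcut} and note that $k(x)(1-1/x)^{-4\Delta}$ is bounded. The
positive moments $M_j=\int_1^\infty dx\,x^{-j}k(x)D(cx)$ then obey
\begin{equation}\label{sumrules}
M_2=\frac{\pi\ka_\phi}{16c^2}+O(c^{-\tau_*}),\qquad M_4=O(c^{-\tau_*}).
\end{equation}

\subsection{Total cross section}

\paragraph{Upper bound at each energy.}
Both $t_+$ and $|t_-|$ increase with $\s$ for $\s>c$. By \eqref{D}, the product
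$(\s-c)^{2\Delta}D$ is therefore non-decreasing. For $x\ge2$ and $x\le x'\le2x$
this gives $D(cx')\ge3^{-2\Delta}D(cx)$, and so
$M_2\ge3^{-2\Delta}k(2)D(cx)/(2x)$. Also $D\le2E\le C$ by \eqref{Ebound}, which
covers the bounded values of $c$. Thus
\begin{equation}\label{pointwise}
D\le C\min\Bigl(1,\frac\s{\rho^3}\Bigr)\qquad(\rho\le\s).
\end{equation}
Integrating over $\rho$, we obtain
\begin{equation}\label{localbound}
\boxed{\ \sigma_\phi(\s)\le C\,R_1R_2\,\s^{1/3}\ }
\end{equation}
with no average over the energy. The same argument works for $x\ge x_0$ with any
fixed $x_0>1$. Moving the cutoff in \eqref{sigmaphi} to $\rho\le2\s/x_0$ therefore
changes $\sigma_\phi$ only by $O(1/\s)$.

\paragraph{The coefficient.}
We verify conditions (a)--(c) of section \ref{master}. By \eqref{ImF}, $F$ obeys
the subtracted dispersion relation
\begin{equation}\label{disp}
F(w)=\sum_{j\le2n+2}F_jw^j-\frac2\pi\,w^{2n+4}\int_1^\infty\frac{dx}{x^4}\,
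k\,\Re Z\;\frac{x^2}{x^2-w^2}.
\end{equation}
Equations \eqref{Zcut} and \eqref{sumrules} give
$\int dx\,x^{-4}k\,|\Re Z|=O(c^{-\tau_*})$. It follows that $Z(w)=O(c^{-\tau_*})$
at every fixed $w$ off the cuts. Taking $w=4i$ proves (b). Taking $w=iW$, that is
$y=cW$, gives
\begin{equation}
\lim_{W\to\infty}\lim_{c\to\infty}\frac{\rho^3}{y}\,[1-S(iy)]
=-\lim_{W\to\infty}\frac{8g(iW)}W=\ka_\phi .
\end{equation}
Letting $W$ grow slowly enough with $c$ proves (c), with $\ka=\ka_\phi$.

Condition (a) holds on the real axis by \eqref{E} and \eqref{Ebound}. To prove it on
the arc $|w|=2$, consider the annulus ${\cal U}=\{3/2\le|w|\le5/2\}$. The kernel
$x^2/(x^2-w^2)$ is absolutely integrable over ${\cal U}$, uniformly in $x\ge1$.
Moreover $|1-w^2|>1$ and $g$ is bounded on ${\cal U}$. So \eqref{disp} gives
\begin{equation}
\int_{\cal U}d^2w\,|S-1|\le Cc^{-2}.
\end{equation}
Choose $C_1$ such that $|S|\le1+C_1c^{-2}$ on the real segments of ${\cal U}$, and
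let $V=\max(|S|-1-C_1c^{-2},0)$. This function is continuous and non-negative. It
is subharmonic off the real axis and vanishes on it, so it is subharmonic in all of
${\cal U}$. It also satisfies $V\le|S-1|$. The mean value inequality on discs of
radius $1/2$ now gives $V\le Cc^{-2}$ on $|w|=2$, which proves (a).

We choose the constant in $\eps$ large enough that $E\le1+\eps$ for $\rho\le\s$.
Then $D\le\eta$. By \eqref{pointwise}, the ranges of $\rho$ omitted in \eqref{Sigma}
contribute $O(1)$, so $\sigma_\phi\le\Sigma+C$. From \eqref{main} and \eqref{kappa},
\begin{equation}\label{localsharp}
\boxed{\ \limsup_{y\to\infty}\frac{\bar\sigma_\phi(y)}{y^{1/3}}
\le\frac{4\pi^2}3\Bigl(\frac{\pi\Delta^2}{N^2-1}\Bigr)^{1/3}R_1R_2\ }
\end{equation}

\paragraph{Lower bound.}
The range $x<X$ contributes at most $X^2M_4$ to $M_2$. Take
$X=\zeta\,c^{\tau_*/2-1}$ with a small constant $\zeta>0$. By \eqref{sumrules}, at
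least half of $M_2$ then comes from $x\ge X$. For large $c$ we also have $X\ge2$.
Thus, for $J<2$,
\begin{equation}
\int_\rho^\infty d\s\,\s^{-J}D\ \ge\ \tfrac12\,c^{1-J}X^{2-J}M_2
\ \ge\ c^{(2-J)\tau_*/2-3}/C .
\end{equation}
The integral of the last expression over $c$ diverges for $J\le2-4/\tau_*$.
Together with \eqref{localbound}, this proves
\begin{equation}\label{localwindow}
\boxed{\ 2-\frac4{\tau_*}\le\al_\phi\le\frac43\ }
\end{equation}

Three comments complete this section.
\begin{enumerate}
\item For a protected operator $\phi$, the right-hand side of \eqref{localsharp}
does not depend on the coupling. At large $N$, the quantity $\ka_\phi\s/\rho^3$
agrees with the one-graviton phase of \cite{BST1} for particles of energy
$\Delta/R_i$ at depth $R_i$ in $AdS_5$. This checks the normalization.
\item In the supergravity regime the lowest unprotected twist is
$\tau_*=4-16/N^2+\dots$ \cite{AFP}. With this value, \eqref{localwindow} becomes
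$1-4/N^2+\dots\le\al_\phi\le4/3$.
\item The proof of \eqref{localbound} applies to any unitary conformal theory in
$d>2$ dimensions. Suppose that all operators in $\phi\times\phi$ other than the
identity have twist at least $\tau$, where unitarity allows us to take
$\tau\ge(d-2)/2$. Omitting the subtraction of $g$, we get $M_2=O(c^{-\tau})$ and
hence $D\le C\min(1,\s\rho^{-1-\tau})$. Integration over $d^{d-2}b$ gives
$\sigma_\phi\le C\s^{(d-2)/(2\tau+2)}$. The twist gap plays the part that the mass
gap has in the Froissart bound.
\end{enumerate}

\section{Summary, comparison and outlook}\label{concl}

We have bounded soft cross sections in $\nnn=4$ SYM theory by following the
amplitude in energy at fixed impact parameter. The results are the following.
\begin{enumerate}
\item For dipoles, the inputs (U), (A), (T1) and (T2) imply $6/7\le\al\le4/3$, in
place of $1/7\le\al\le11/7$. Every value in the new interval is compatible with
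these inputs.
\item The energy-averaged dipole cross section obeys \eqref{dipolebound}. The
coefficient is optimal for the same inputs, and is about $1.42$ times the eikonal
one.
\item For local probes, with the cross section defined by \eqref{sigmaphi}, the OPE
and the spectral property (S) suffice. They give $\sigma_\phi\le C\s^{1/3}$, the
coefficient \eqref{localsharp} and the interval \eqref{localwindow}, at finite $N$
and finite coupling.
\end{enumerate}

The exponent $1/3$ itself is known from the eikonal approximation \cite{BST2,LP},
and it appears in \cite{GP} under that assumption. What we add is that it bounds the
full amplitude, together with the optimal coefficient and the lower bounds. For
instance, the intercept $3/2$ found in \cite{AKT} for scattering on a large nucleus
was noted in \cite{GP} to be compatible with $11/7$. By \eqref{window}, it cannot be
the asymptotic intercept for two dipoles of fixed size.

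Several of our tools come from earlier work. Bounds of Schwarz--Pick type were
applied to the impact-parameter $S$-matrix in \cite{CEMZ} and to out-of-time-order
correlators in \cite{MSS}. The closest result we know is that of Mezei and S\'arosi
\cite{MS}. Using large-$N$ conformal Regge theory, they bound the butterfly velocity
in Rindler space by $1/(d-1)$. For $d=4$ this is the front $\ell=\chi/3$ of
\eqref{pointwise}, which we obtain at finite $N$ and without a Regge ansatz.

Sum rules that relate stress-tensor exchange to a positive Lorentzian integral, like
the first of \eqref{sumrules}, are due to \cite{HJK,HKT,CH}. They were developed in
AdS impact-parameter space in \cite{CMRS}. Estimates of the type \eqref{twistbound}
are standard in the rigorous lightcone bootstrap \cite{PQR}. We derived the sum
rules in a form whose error terms are controlled by the convergent OPE. Bounds on
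other observables are known for Mellin amplitudes near the flat-space limit
\cite{HS} and for gravitational amplitudes in flat space \cite{HZ}.

The intercept studied here refers to $s\to\infty$ at fixed $N$, after integration
over $b$. It differs from the single-Pomeron intercept of the planar theory
\cite{BPST}, which approaches $2$ at strong coupling. It also differs from the exact
Regge exponent at fixed $b$, which is at most $1$ \cite{CH}. Any excess of $\al$ over
$1$ comes from the growth of the interaction radius.

Two questions remain open. For Wilson loops, the properties listed in section
\ref{setup} are inputs, and a derivation like that of section \ref{local} would be
desirable. Also, we have not shown that $\al=4/3$ is attained at any finite $N$. The
examples \eqref{model} show that one-graviton exchange alone cannot decide this. One
would need to know at which energies the integral in \eqref{moment} receives its
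weight.

\end{document}
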